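\documentclass[prd,nofootinbib,notitlepage,amsmath,amssymb]{revtex4-1}
\usepackage{bm}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\bA}{\bm A}\newcommand{\bP}{\bm P}\newcommand{\bJ}{\bm J}
\newcommand{\bs}{\bm s}\newcommand{\bB}{\bm B}\newcommand{\bY}{\bm Y}
\newcommand{\bw}{\bm w}

\begin{document}

\title{Geodesically complete bounces and the cosmological principle in Einstein-Cartan-Dirac-Maxwell gravity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study Einstein-Cartan gravity with classical Dirac and Maxwell fields minimally coupled to torsion, with no averaging and with all anisotropic stresses retained. For one Dirac field, we show that imposing the cosmological principle on both metric and torsion forces the torsion to vanish. We then prove that the theory has nonsingular universes which obey the principle asymptotically. The fermions may be one uncharged field, or an oppositely charged pair of any positive mass and any charge. In both cases an open set of reflection-symmetric Bianchi I data evolves from an Einstein-de Sitter contraction, through a single bounce, into an Einstein-de Sitter expansion. These spacetimes are geodesically complete and have bounded curvature and torsion. The bounce is driven by the spin of the vector field, and the shear at the bounce can be arbitrarily large compared with the fermionic spin density.
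\end{abstract}

\maketitle

\section{Introduction}

Observations of the large-scale Universe are well described by a homogeneous and isotropic solution of General Relativity (GR) \cite{Planck}. Followed into the past, that solution ends in a singularity. Einstein-Cartan theory offers an economical way out: spin sources a non-propagating torsion, and the resulting contact interaction can be repulsive \cite{Hehl}.

Whether a bounce occurs depends on how matter is described. A Weyssenhoff spin fluid bounces if its spin density dominates the shear \cite{Kop,Brechet}, and a recent model adds an ekpyrotic scalar to keep the shear small \cite{Ekp}. Bounces are also found from averages or expectation values of the four-fermion term \cite{Pop,Lucat}. A minimally coupled classical Dirac field, however, strengthens the singularity \cite{Kerlick}. Spinor bounces in flat Friedmann-Lema\^itre-Robertson-Walker (FLRW) space have therefore relied on non-minimal couplings, chosen potentials or anticommuting fields \cite{MZK,FLQ}. Without torsion, Finster and Hainzl proved the existence of bounces in a closed Einstein-Dirac universe \cite{FH}.

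Cabral, Lobo and Rubiera-Garcia studied the Einstein-Cartan-Dirac-Maxwell (ECDM) model, in which a vector field also couples minimally to torsion \cite{CLR1,CLR2}. In Ref.~\cite{CLR3} they restricted the torsion to the form allowed by the cosmological principle \cite{Tsam} and argued for a bounce. Their argument neglects anisotropic stresses and assumes a scaling law for a spinor bilinear. They left open the proof of geodesic completeness and a consistent treatment in Bianchi spacetimes.

The aim of this work is to address both problems with the exact classical equations. We find that the strict cosmological principle leaves no torsion, and hence no torsion bounce. Once the tensor part of torsion is kept, the theory does bounce, by a different mechanism. We prove completeness, isotropization in both time directions, and stability of these properties within our class of homogeneous fields. We know of no earlier result of this kind for minimally coupled classical fields in Einstein-Cartan theory.

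In Sec.~\ref{II} we define the model and eliminate the torsion. In Sec.~\ref{III} we impose the cosmological principle, first exactly (Result 1) and then asymptotically (Result 2). In Sec.~\ref{IV} we discuss the scope of the results. We use $\hbar=c=8\pi G=1$, signature $(-+++)$ and $\epsilon_{0123}=1$. Greek indices run from 0 to 3 and latin ones from 1 to 3. A tilde marks a Levi-Civita quantity.

\section{Einstein-Cartan-Dirac-Maxwell theory}\label{II}

\subsection{The action and the matter fields}

Write the spin connection as $\omega_{\alpha\beta\mu}=\tilde\omega_{\alpha\beta\mu}+K_{\alpha\beta\mu}$, with torsion $T_{\alpha\beta\gamma}=K_{\alpha[\beta\gamma]}$. The Lagrangian is
\begin{align}
\mathcal L&=\tfrac12R-\tfrac14F_{\mu\nu}F^{\mu\nu}+\mathcal L_{\rm D},\qquad
F_{\mu\nu}=\tilde F_{\mu\nu}+2T^\lambda{}_{\mu\nu}A_\lambda,\qquad \tilde F=dA,\label{action}\\
\mathcal L_{\rm D}&=\tfrac i2\big(\psi^\dagger\alpha^\mu D_\mu\psi-{\rm c.c.}\big)-m\psi^\dagger\beta\psi+qA_\mu\psi^\dagger\alpha^\mu\psi .
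\end{align}
This is the model of Ref.~\cite{CLR3} with the standard Maxwell normalization. Without torsion it gives attractive gravity and positive electromagnetic energy.

Spinors have commuting components. The Hermitian matrices $\alpha_a,\beta$ anticommute and square to one. We set $\alpha^0=1$, $\alpha_a\alpha_b=\delta_{ab}+i\epsilon_{abc}\Sigma_c$ and $\gamma_5=-i\alpha_1\alpha_2\alpha_3$. In an orthonormal frame,
$D_\mu=\partial_\mu+\frac12\omega_{a0\mu}\alpha_a+\frac14\omega_{ab\mu}\alpha_a\alpha_b$, which gives
\begin{equation}
\mathcal L_{\rm D}=\tilde{\mathcal L}_{\rm D}+\tfrac14\epsilon^{\alpha\beta\gamma\delta}T_{\alpha\beta\gamma}S_\delta,\qquad S^\mu=\psi^\dagger\alpha^\mu\gamma_5\psi .
\end{equation}
With several Dirac fields, $S^\mu$ is the total axial current.

\subsection{Cartan equations}

The nonlinearity that torsion induces in a vector field has long been known \cite{Hehl,Seitz}, and the Cartan equations of this model were solved in Ref.~\cite{CLR1}. We need a form of the solution that has no denominators.

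Split the torsion into its orthogonal tensor, trace and axial parts, $T=T^{\rm t}+T^{\rm v}+T^{\rm a}$, and write $|T|^2=T_{\alpha\beta\gamma}T^{\alpha\beta\gamma}$. Up to a divergence,
\begin{equation}
R=\tilde R+2|T^{\rm t}|^2-4|T^{\rm v}|^2-|T^{\rm a}|^2 .
\end{equation}
Replace $-\frac14F^2$ by $\frac14G^2-\frac12G^{\mu\nu}F_{\mu\nu}$, with $G$ an independent two-form. Its equation is $G=F$, so the solutions are unchanged. Matter now couples to torsion only through $T_{\alpha\beta\gamma}Z^{\alpha\beta\gamma}$, where
\begin{equation}
Z_{\alpha\beta\gamma}=-A_\alpha G_{\beta\gamma}+\tfrac14\epsilon_{\alpha\beta\gamma\delta}S^\delta .
\end{equation}
The 24 Cartan equations are therefore
\begin{equation}\label{cartan}
T^{\rm t}=-\tfrac12Z^{\rm t},\qquad T^{\rm v}=\tfrac14Z^{\rm v},\qquad T^{\rm a}=Z^{\rm a}.
\end{equation}
On substitution, the torsion terms become $-\frac14|Z|^2+\frac38|Z^{\rm v}|^2+\frac34|Z^{\rm a}|^2$. Let $W_\beta=A^\alpha G_{\alpha\beta}$. For the tensor $A_\alpha G_{\beta\gamma}$ these three squared norms are $A^2G^2$, $\frac23W^2$ and $\frac13(A^2G^2-2W^2)$. Hence
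\begin{equation}\label{Leff}
\mathcal L_{\rm eff}=\tfrac12\tilde R+\tfrac14G^2-\tfrac12G^{\mu\nu}\tilde F_{\mu\nu}+\tilde{\mathcal L}_{\rm D}
-\tfrac14W^2-\tfrac14\epsilon^{\alpha\beta\gamma\delta}A_\alpha G_{\beta\gamma}S_\delta-\tfrac3{16}S^2 .
\end{equation}
The equation for $G$ implies $(1-A^2/2)W_\gamma=A^\beta\tilde F_{\beta\gamma}$. Eliminating $G$ would thus introduce a pole at $A^2=2$, as in Ref.~\cite{CLR1}. Equations (\ref{cartan}) and (\ref{Leff}) are regular there.

\section{Cosmological principle and the bounce}\label{III}

\subsection{Exact homogeneity and isotropy}\label{exact}

Take an FLRW metric of any spatial curvature, with the invariant torsion \cite{Tsam}
\begin{equation}\label{iso}
T_{abc}=f(t)\epsilon_{abc},\qquad T^a{}_{b0}=h(t)\delta^a_b .
\end{equation}
Consider one Dirac field, and allow also a spinless comoving perfect fluid. We assume that $A$ and $\psi$ are smooth, but not that they have any symmetry.

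The torsion (\ref{iso}) has no tensor part. By Eq.~(\ref{cartan}), $A_\alpha G_{\beta\gamma}$ equals $g_{\alpha\gamma}y_\beta-g_{\alpha\beta}y_\gamma$, for some $y$, plus a totally antisymmetric tensor. Contracting with $l^\alpha l^\beta$ for a null vector $l$ gives
\begin{equation}
(A\cdot l)\,l^\beta G_{\beta\gamma}=(y\cdot l)\,l_\gamma .
\end{equation}
Where $A\neq0$, a dense set of null vectors, and hence every null vector, is an eigenvector of $G$. Such a map is a multiple of the identity, so antisymmetry gives $G=0$. In the interior of the set $A=0$ we have $G=F=0$ directly. By continuity $G=0$ everywhere. It follows that $h=0$, and the vector field equation reduces to $q\psi^\dagger\alpha^\mu\psi=0$, that is, $q\psi=0$.

The axial equation now reads $T_{\alpha\beta\gamma}=\frac14\epsilon_{\alpha\beta\gamma\delta}S^\delta$, so Eq.~(\ref{iso}) requires $S^a=0$. Use a Majorana representation: the $\alpha_a$ are real and symmetric, and $\beta,\gamma_5$ are imaginary and antisymmetric. Write $\psi=\psi_1+i\psi_2$ with real $\psi_{1,2}$. Then $S^1=2\psi_1^{\sf T}\alpha_2\alpha_3\psi_2$, and cyclically. If $\psi_1\ne0$, the vectors
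\[
\psi_1,\quad \alpha_2\alpha_3\psi_1,\quad \alpha_3\alpha_1\psi_1,\quad \alpha_1\alpha_2\psi_1
\]
form an orthogonal basis of $\mathbb R^4$. Thus $S^a=0$ forces $\psi$ to be a phase $e^{i\varphi}$ times a real spinor. Consequently $S^0=0$ and $\psi^\dagger\beta\psi=0$, and so $f=0$.

Besides the fluid, the only remaining source of gravity is the free Dirac tensor ${\rm Im}(\psi^\dagger\alpha_{(\mu}\tilde D_{\nu)}\psi)$. The operator $\tilde D$ is real in this representation. Where $\psi\neq0$ the tensor therefore equals $\psi^\dagger\alpha_{(\mu}\psi\,\partial_{\nu)}\varphi$, which has rank at most two. Its trace is $-m\psi^\dagger\beta\psi=0$. The Einstein equations give it the perfect fluid form, so it equals ${\rm diag}(3p,p,p,p)$, which has rank four unless $p=0$. It therefore vanishes.

\medskip\noindent\textbf{Result 1.} \emph{In ECDM theory with one classical Dirac field, suppose that the metric and torsion obey the cosmological principle. Then the torsion, $F_{\mu\nu}$ and the Dirac energy-momentum tensor all vanish. The scale factor obeys the Friedmann equations of GR for the fluid alone.}\medskip

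The nonzero $f$ of Ref.~\cite{CLR3} comes from varying only $f$ and $h$, which imposes two of the 24 equations (\ref{cartan}). That a single spinor selects a spatial direction is well known \cite{IN,MZK}. Result 1 shows that the vector field cannot compensate for this. It does not apply to expectation values or to several fields with a net chirality \cite{ILQ}, nor to Elko spinors \cite{BB}.

\subsection{Bosonic and fermionic fields in Bianchi I spacetimes}

We now keep only the symmetries common to all Bianchi I metrics: translations and the reflection $x^i\to-x^i$. From here on $m>0$. Reference~\cite{CLR3} sets the electric current to zero on average. We make the matter exactly neutral, in one of two ways:
\begin{enumerate}
\item[i)] one Dirac field with $q=0$;
\item[ii)] two Dirac fields $\psi_\pm$ with mass $m$ and charges $\pm q$.
\end{enumerate}
The action is invariant under parity combined with $(A,G)\to(-A,-G)$ and, in case ii), with $\psi_+\leftrightarrow\psi_-$. The configurations invariant under this map and under translations have
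\begin{equation}
e^0=\mathcal N dt,\qquad e^a=e^a{}_i(t)dx^i,\qquad A=A_a(t)e^a,\qquad G=E_a(t)\,e^0\wedge e^a .
\end{equation}
Put $V=\det(e^a{}_i)$. In case i) the invariant spinors are $\psi=\chi(t)/\sqrt V$ with $\beta\chi=\chi$. In case ii) they are $\psi_+=\chi(t)/\sqrt{2V}$ and $\psi_-=\beta\psi_+$, with $\chi$ arbitrary. In both cases $S^0=0$. We call this the reflection-symmetric class. The metric need not be diagonal, and the vectors need not be aligned.

We also allow comoving radiation of density $\rho_r=\varrho/V^2$, where $\varrho=c_rV^{2/3}$ and $c_r\ge0$ is constant. It satisfies its own equations of motion in any such metric, and contributes $-\mathcal NV\rho_r$ to the reduced Lagrangian.

It is enough to vary the action within this class \cite{Palais}. Indeed, identify the $x^i$ periodically, so that the symmetry group is compact. The first variation at an invariant configuration is then unchanged when the variation is averaged over the group.

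Define $M=\dot e\,e^{-1}$, $\bP=V\bm E$, $h_{\rm D}=m\beta-q\bm\alpha\cdot\bA$, and
\begin{equation}
\begin{gathered}
N=\chi^\dagger\chi>0,\qquad \bs=\chi^\dagger\bm\Sigma\chi,\qquad \hat s_{ab}=\epsilon_{abc}s_c,\qquad \bJ=\chi^\dagger\bm\alpha\chi,\\
\mu=m\chi^\dagger\beta\chi,\qquad \Pi=-q\bA\cdot\bJ,\qquad U=\chi^\dagger h_{\rm D}\chi=\mu+\Pi .
\end{gathered}
\end{equation}
Up to a total derivative, Eq.~(\ref{Leff}) reduces to
\begin{align}
L={}&\frac V{2\mathcal N}\big[\tr M_{\rm s}^2-(\tr M)^2\big]+\bP\cdot(\dot\bA+M^{\sf T}\bA)
+\tfrac i2(\chi^\dagger\dot\chi-\dot\chi^\dagger\chi)+\tfrac14\hat s_{ab}M_{ab}-\frac{\mathcal N}V\mathcal H,\\
\mathcal H={}&\tfrac12\bP^2-\tfrac14(\bA\cdot\bP)^2+\tfrac12\bs\cdot(\bA\times\bP)+\tfrac3{16}\bs^2+VU+\varrho ,\label{H}
\end{align}
where ${\rm s}$ denotes the symmetric part. The effective energy density is $\mathcal H/V^2$. For parallel $\bA$ and $\bP$, the coefficient $-\frac14$ is the sum of $-\frac13$ from $T^{\rm t}$ and $+\frac1{12}$ from $T^{\rm v}$. The negative energy thus comes from the part of the torsion that Eq.~(\ref{iso}) excludes.

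Choose $\mathcal N=1$ and rotate the frame so that $M$ is symmetric. Then $M$ is the matrix of Hubble rates. Put $k=VM$ and $\theta=\tr k=\dot V$, and let a prime denote $d/d\tau=V\,d/dt$. The matter equations are
\begin{align}
\bA'&=-k\bA+\bP-\tfrac12(\bA\cdot\bP)\bA+\tfrac12\bs\times\bA,\label{Aeq}\\
\bP'&=k\bP+\tfrac12(\bA\cdot\bP)\bP+\tfrac12\bs\times\bP+qV\bJ,\label{Peq}\\
i\chi'&=(Vh_{\rm D}+\bB\cdot\bm\Sigma)\chi,\qquad \bB=\tfrac12\bA\times\bP+\tfrac38\bs .\label{chieq}
\end{align}
Thus $N$ is constant, and $n=N/V$ is the fermion number density. Case i) is the invariant subsystem $q=0$, $\beta\chi=\chi$.

\subsection{Gravitational field equations}

Varying $\mathcal N$ gives the generalized Friedmann equation
\begin{equation}\label{constraint}
\tfrac12(\theta^2-\tr k^2)=\mathcal H .
\end{equation}
Let $C=\partial L/\partial M=k-\theta I+\bA\bP^{\sf T}+\frac14\hat s$. A variation $\delta e=\xi e$ gives $\delta M=\dot\xi+[\xi,M]$ and $\delta V=V\tr\xi$. With Eq.~(\ref{constraint}) this yields
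\begin{equation}\label{Ceq}
C'=[C,k]-\big(VU+\tfrac23\varrho\big)I .
\end{equation}
The matter equations imply
\[
(\bA\bP^{\sf T})'=[\bA\bP^{\sf T},k]+\bP\bP^{\sf T}+qV\bA\bJ^{\sf T}-\tfrac12[\hat s,\bA\bP^{\sf T}],\qquad
\bs'=(\bA\times\bP)\times\bs-2qV\bA\times\bJ .
\]
The antisymmetric part of Eq.~(\ref{Ceq}) then holds identically. Its symmetric part is
\begin{align}
k'&=\big(\tfrac12\bP^2+\tfrac12V\mu+\tfrac13\varrho\big)I-\bP\bP^{\sf T}-qV(\bA\bJ^{\sf T})_{\rm s}
+\tfrac14\big[\hat s,\,k+2(\bA\bP^{\sf T})_{\rm s}\big],\label{keq}\\
\theta'&=\tfrac12\bP^2+V\big(\tfrac32\mu+\Pi\big)+\varrho ,\label{theq}
\end{align}
where the second line is the trace of the first. Equations (\ref{Aeq})--(\ref{chieq}) and (\ref{keq}), with $V'=\theta V$, form a smooth system for $V>0$. They preserve Eq.~(\ref{constraint}), as differentiation confirms. Every solution of this constrained system is an exact solution of the theory (\ref{action}) with radiation.

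\subsection{The Friedmann regime}\label{trap}

We first show that a nearly isotropic solution becomes isotropic in the direction of increasing $V$. This direction is the future if $\theta>0$ and the past if $\theta<0$.

The current $\bJ$ contains a rapidly oscillating part, which we remove by the Gordon decomposition. For $\bY=\chi^\dagger i\beta\bm\alpha\chi$, Eq.~(\ref{chieq}) gives
\begin{equation}\label{Yeq}
\bY'=-2mV\bJ-\frac{2q}mV\mu\bA+2\bB\times\bY .
\end{equation}
Each of $|\bs|$, $|\bJ|$, $|\bY|$ and $|\mu|/m$ is at most $N$. Use $\eta=\ln V$ as time, and define $X=(\nu,r,\bA,\bw,\sigma)$ by
\begin{equation}
\nu=\frac N\theta,\qquad r=\frac\varrho{\theta^2},\qquad \bw=\frac1\theta\Big(\bP+\frac q{2m}\bY\Big),\qquad \sigma=\frac k\theta-\frac I3 .
\end{equation}

Suppose that $|X|\le\delta_0$, with $\delta_0$ small, and that $U\ge mN/2$. All constants in the next estimates depend only on $m$ and $q$. Equation (\ref{constraint}) gives $VU/\theta^2=\frac13+O(|X|)$, so $\theta^2$ is comparable to $NV$. Since $\Pi=O(N|\bA|)$, we obtain
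\begin{equation}\label{half}
V\mu/\theta^2=\tfrac13+O(|X|),\qquad \theta'/\theta^2=\tfrac12+O(|X|).
\end{equation}
Equations (\ref{Aeq}), (\ref{Peq}), (\ref{keq}) and (\ref{Yeq}) now give, up to errors $O(|X|^2)$,
\begin{equation}\label{lin}
\begin{gathered}
\frac{d\nu}{d\eta}=-\frac\nu2,\qquad \frac{dr}{d\eta}=-\frac r3,\qquad \frac{d\sigma}{d\eta}=-\frac\sigma2+O(|\bA|),\\
\frac{d}{d\eta}\begin{pmatrix}\bA\\ \bw\end{pmatrix}=
\begin{pmatrix}-1/3&1\\-q^2/(3m^2)&-1/6\end{pmatrix}\begin{pmatrix}\bA\\ \bw\end{pmatrix}+O(|\nu|).
\end{gathered}
\end{equation}
The matrix has eigenvalues $-\frac14\pm\big(\frac1{144}-\frac{q^2}{3m^2}\big)^{1/2}$. Their real parts are at most $-\frac16$. Choose a norm $\|\cdot\|$ in which its flow contracts at rate $0.16$, and set
\[
\Phi=|\nu|+r+c\,\|(\bA,\bw)\|+c^2|\sigma| .
\]
Take $c>0$ small enough to absorb the terms $O(|\nu|)$ and $O(|\bA|)$, and then $\delta_0$ small enough to absorb the quadratic errors. The upper right derivative of $\Phi$ then satisfies $d\Phi/d\eta\le-\Phi/7$.

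It remains to control $U$. We have $U'=-q\bJ\cdot\bA'-2q\bA\cdot(\bB\times\bJ)$, so $dU/d\eta=O(N|X|)$. The total change in $U$ is thus at most a constant times $N$ times the initial value of $|X|$. Hence there is $\delta=\delta(m,q)>0$ such that the open conditions
\begin{equation}\label{region}
\theta\neq0,\qquad |X|<\delta,\qquad U>\tfrac34mN
\end{equation}
at one instant keep $|X|<\delta_0$ and $U>mN/2$ as $V$ increases. On bounded intervals of $\eta$ all variables are bounded and $\theta$ stays away from zero. The solution therefore extends to $\eta=\infty$, with $\theta'>0$, $X=O(V^{-1/7})$ and $U=U_\infty+O(V^{-1/7})$, where $U_\infty>0$.

Integrating $\dot V^2=3U_\infty V[1+O(V^{-1/7})]$ shows that $|t|\to\infty$, and that
\begin{equation}\label{asym}
V=\tfrac34U_\infty t^2\big[1+O(|t|^{-2/7})\big],\qquad M=\frac2{3t}\big[I+O(|t|^{-2/7})\big],\qquad \bA=O(|t|^{-2/7}).
\end{equation}
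The matrix $V^{-1/3}e$ has unit determinant and logarithmic derivative $\sigma$ with respect to $\eta$. It therefore converges, and $|t|^{-4/3}g_{ij}$ tends to a constant positive definite matrix. The metric is asymptotically Einstein-de Sitter.

\subsection{Bouncing solutions}\label{bounce}

We next construct solutions that reach the region (\ref{region}) in both time directions. Consider the invariant set of axisymmetric data
\begin{equation}
\bA=(0,0,A),\qquad \bP=(0,0,P),\qquad k={\rm diag}(k_\perp,k_\perp,k_\parallel),\qquad \Sigma_3\chi=\chi .
\end{equation}
Here $\bs=(0,0,N)$ and $\bJ=(0,0,J)$. With $b=2k_\parallel+AP$ and $v=P-bA/2$, the equations become
\begin{equation}\label{axi}
A'=v,\qquad P'=\tfrac12bP+qVJ,\qquad b'=VU+\tfrac23\varrho .
\end{equation}
Both $AP$ and $k_\perp-k_\parallel$ have derivative $P^2-V\Pi$, so $\ell=k_\parallel-k_\perp+AP$ is constant. The expansion and the constraint read
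\begin{gather}
\theta=\tfrac12(3b+AP)-2\ell,\label{thaxi}\\
VU+\varrho+\tfrac12v^2+c_0=\tfrac34b^2-2\ell b+\ell^2+\tfrac18b^2A^2,\label{caxi}
\end{gather}
with $c_0=3N^2/16$. At an instant when $\theta=0$, the constraint is equivalent to
\begin{equation}\label{data}
(A^2-2)P^2=4\big(3k_\perp^2+VU+\varrho+c_0\big).
\end{equation}
For $U>0$ this can be solved for $P$ whenever $A^2>2$, whatever the shear.

We first study an auxiliary \emph{positive-energy system}. It consists of Eqs.~(\ref{axi})--(\ref{caxi}) and $V'=\theta V$, with any constant $c_0\ge0$, and with the bilinears of the positive eigenvector of $h_{\rm D}$:
\begin{equation}\label{pos}
U=N\varepsilon,\qquad J=-NqA/\varepsilon,\qquad \mu=Nm^2/\varepsilon,\qquad \varepsilon=\sqrt{m^2+q^2A^2}.
\end{equation}
Since $U'=-qJv$, this system also preserves Eq.~(\ref{caxi}) and obeys Eq.~(\ref{theq}). We claim that each of its solutions with $\theta(0)=0$ exists for all $t$, and that
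\begin{equation}\label{claim}
|\theta|\to\infty,\qquad (r,\,A,\,P/\theta,\,\sigma)\to0\qquad(t\to\pm\infty).
\end{equation}
The system is invariant under $(t,k,P)\to(-t,-k,-P)$, so it is enough to treat the future. Let $[0,\tau_*)$ be the maximal interval of existence in $\tau$.

\emph{Step 1: $\tau_*$ is finite and $b\to\infty$.} Equation (\ref{theq}) gives $\theta'\ge mNV$, so $\theta^2\ge2mN[V-V(0)]$. Hence $\tau_*\le\int dV/(V\theta)<\infty$.

The function $b$ is increasing. If it were bounded, $VU$ would be integrable, and so would $|qVJ|\le|q|VU/m$. The equations for $(A,P)$ would then be linear, with bounded coefficients and an integrable source. Thus $A$, $P$, $\theta$ and $V$ would be bounded, and the solution would extend beyond $\tau_*$. This is a contradiction.

\emph{Step 2: a Lyapunov function.} On the final interval where $b\ge1$, set $\mathcal F=\ln(V/b^2)-A^2/4$. Then $\mathcal F'=\theta-2b'/b-Av/2$. Insert $\theta=\frac32b+\frac12Av+\frac14bA^2-2\ell$, and eliminate $VU$ from $b'$ with Eq.~(\ref{caxi}). The result is
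\begin{equation}\label{lyap}
\mathcal F'=\frac{v^2+\frac23\varrho}{b}+2\ell-\frac{2(\ell^2-c_0)}b .
\end{equation}
The last two terms are bounded and $\tau_*$ is finite, so $\mathcal F$ is bounded below. On the other hand, Eq.~(\ref{caxi}) gives $mNV/b^2\le c_1+A^2/8$ for a constant $c_1$. Therefore
\[
\mathcal F\le\ln\frac{c_1+A^2/8}{mN}-\frac{A^2}4 .
\]
It follows that $A$ and $\mathcal F$ are bounded, and that $V/b^2$ lies between positive constants. Equation (\ref{caxi}) then bounds $z=v/b$, and Eq.~(\ref{lyap}) gives $\int(v^2/b)\,d\tau<\infty$.

\emph{Step 3: isotropization.} Introduce the time $u$ by $du=b\,d\tau$. The quantity $d\ln b/du=b'/b^2$ is bounded and $b\to\infty$, so $u\to\infty$. Since $dt=(V/b)\,du$, also $t\to\infty$. From Eq.~(\ref{axi}),
\begin{equation}
\frac{dA}{du}=z,\qquad \frac{dz}{du}=\frac A4-\frac{b'}{b^2}\Big(\frac A2+z\Big)-\frac{q^2NV}{\varepsilon b^2}A .
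\end{equation}
Thus $dz/du$ is bounded. Step 2 gives $\int z^2du<\infty$, so $z\to0$. Moreover $\varrho/b^2=O(V^{-1/3})\to0$. Equation (\ref{caxi}) now gives $b'/b^2=\frac34+\frac18A^2+o(1)$, and hence
\begin{equation}
\frac{dz}{du}=-A\Big(\frac18+\frac{A^2}{16}+\frac{q^2NV}{\varepsilon b^2}\Big)+o(1).
\end{equation}
Suppose that $|A|\ge2a>0$ along a sequence $u_j\to\infty$. Since $z\to0$, for large $j$ the function $A$ keeps its sign and $|A|\ge a$ on $[u_j,u_j+1]$. Then $z$ changes by at least $a/8-o(1)$ on that interval, which contradicts $z\to0$. Hence $A\to0$.

Finally, $P/b=z+A/2\to0$, $\theta/b\to\frac32$, and $(k_\parallel-k_\perp)/\theta=(\ell-AP)/\theta\to0$. This proves Eq.~(\ref{claim}). We now return to the Dirac equation.

\medskip
\emph{i) One uncharged field.} Here Eq.~(\ref{pos}) holds exactly, with $U=mN$. By Eq.~(\ref{claim}), every axisymmetric solution on which $\theta$ vanishes somewhere reaches the region (\ref{region}) in both directions.

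Suppose instead that $\theta$ never vanishes, say $\theta<0$. Then $V$ and $b'$ are bounded toward the future, so Eq.~(\ref{axi}) can be integrated for all $\tau>0$. Since $\ddot V=\theta'/V\ge mN$ and $\dot V<0$, the remaining proper time $\int V\,d\tau$ is finite. The decreasing function $V$ must therefore tend to zero.

This collapse cannot occur if $b\ge0$ and $P\ne0$ at some instant. In that case $|P|$ is nondecreasing afterwards, and $\theta'\ge P^2/2$ brings $\theta$ to zero.

\medskip
\emph{ii) A charged pair.} Fix $N$ and a positive-energy solution with $c_0=0$ and $\theta(0)=0$. By Eq.~(\ref{claim}), we can choose $t_1$ so that $|(r,A,P/\theta,\sigma)|<\delta/2$ at $t=\pm t_1$.

Build exact data at $t=0$ as follows. Multiply $V$ and $\varrho$ by $\Lambda^2$, multiply $k$ by $\Lambda$, and keep $A$. Take $\chi$ to be the positive eigenvector of $h_{\rm D}$ with $\Sigma_3\chi=\chi$, and fix $P$ by Eq.~(\ref{data}), keeping its sign. Large $\Lambda$ means small $n$ at fixed ratios $(k_\perp/V)^2/n$ and $\rho_r/n$.

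Pass to the variables $t/\Lambda$, $V/\Lambda^2$, $\varrho/\Lambda^2$, $k/\Lambda$ and $P/\Lambda$. The evolution equations for $(V,k,A,P)$ keep their form, and their initial data converge to the chosen ones as $\Lambda\to\infty$. After removal of an overall phase, the Dirac equation is $i\dot\chi=\Lambda h_{\rm D}\chi$.

We use the standard adiabatic integration by parts \cite{Kato}, checking that it survives the backreaction. Work on the part of $[-t_1,t_1]$ around zero where $(V,k,A,P)$ remains in a fixed compact neighbourhood of the chosen solution, with $V>0$. Since $\chi^\dagger\chi=N$, these variables have derivatives bounded uniformly in $\Lambda$. The equation $\dot A=v/V$ contains no spinor, so $\ddot A$ is uniformly bounded too.

On the subspace $\Sigma_3=1$ we can write $h_{\rm D}=\varepsilon(\sigma_z\cos\vartheta+\sigma_x\sin\vartheta)$ in terms of Pauli matrices, with $\tan\vartheta=-qA/m$. The components of $\chi$ in its real eigenbasis obey
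\begin{equation}
\dot c_+=-i\Lambda\varepsilon c_++\tfrac12\dot\vartheta c_-,\qquad \dot c_-=i\Lambda\varepsilon c_--\tfrac12\dot\vartheta c_+ .
\end{equation}
Put $\gamma=i\dot\vartheta/(4\Lambda\varepsilon)$ and $\tilde c=c_-+\gamma c_+$. Then
\[
\dot{\tilde c}=i\Lambda\varepsilon\tilde c+\dot\gamma c_++\tfrac12\gamma\dot\vartheta c_-=i\Lambda\varepsilon\tilde c+O(\Lambda^{-1}).
\]
Since $c_-(0)=0$, we obtain $c_-=O(\Lambda^{-1})$. Thus Eq.~(\ref{pos}) holds up to $O(\Lambda^{-1})$. By Gronwall's inequality, for large $\Lambda$ the solution stays in the neighbourhood on all of $[-t_1,t_1]$. It converges there uniformly to the chosen solution, and $\theta'>0$ throughout.

In the original variables $\nu=O(\Lambda^{-1})$ at both endpoints. Also $\bw=\bP/\theta+O(|\nu|)$ and $U\ge mN-O(\Lambda^{-1})$. Both endpoints therefore lie in the region (\ref{region}) when $\Lambda$ is large.

\medskip
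In both cases we have a compact time interval on which $\theta'>0$, whose endpoints lie in the region (\ref{region}) with opposite signs of $\theta$. By continuous dependence, the same holds for all nearby constrained data in the reflection-symmetric class. Section~\ref{trap} did not assume axisymmetry, so it applies to all these solutions.

\subsection{Curvature and geodesic completeness}

Consider any solution just obtained. It exists for all $t$ and obeys Eq.~(\ref{asym}) at both ends. By Eq.~(\ref{cartan}), the torsion is linear in $A_aP_b/V$ and $\bs/V$. Since $\theta/V=O(|t|^{-1})$, its frame components are $O(|t|^{-11/7})$.

In the Friedmann regime, $k'$, $\bP'$ and $\bs'$ are $O(\theta^2)$, and $\bA'$ is $O(\theta)$. Hence $\dot M$ and $\dot T$ are $O(t^{-2})$. The frame components of both curvature tensors are linear in $\dot M,\dot T$ and quadratic in $M,T$. They are therefore bounded on the whole spacetime and decay as $O(t^{-2})$.

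Along any metric geodesic, the momenta $p_i=g_{ij}\,dx^j/d\lambda$ are constant, and $(dt/d\lambda)^2=g^{ij}p_ip_j+{\rm const}$. The matrix $g^{ij}$ is continuous and decays at both ends, so it is bounded. All coordinate velocities are then bounded, and the geodesic is complete.

Along a future-directed causal autoparallel of the Cartan connection, $u^0=dt/d\lambda$ obeys $du^0/d\lambda=-\omega^0{}_{a\mu}u^au^\mu$. Its spatial velocity has norm at most $u^0$. Therefore
\begin{equation}
\Big|\frac{d\ln u^0}{dt}\Big|\le\|M\|+O(|t|^{-11/7})\le\frac3{4|t|}
\end{equation}
for large $|t|$, where $\|M\|$ is the operator norm. The same equation bounds $u^0$ on compact intervals of $t$. Thus $u^0=O(|t|^{3/4})$, and $\lambda=\int dt/u^0$ diverges at both ends.

To collect these conclusions, call a solution a \emph{regular bounce} if it has the following properties.
\begin{enumerate}
\item[(a)] It exists for all $t$, and $V$ has exactly one critical point, a positive minimum.
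\item[(b)] It is asymptotically Einstein-de Sitter as $t\to\pm\infty$, with the rates (\ref{asym}) and torsion $O(|t|^{-11/7})$.
\item[(c)] Its torsion and both curvature tensors are bounded in the comoving frame. All metric geodesics and all causal autoparallels are complete.
\end{enumerate}

\noindent\textbf{Result 2.} \emph{Let $m>0$, and allow any amount of radiation.}
\begin{enumerate}
\item[i)] \emph{For one uncharged Dirac field, an axisymmetric solution with $\beta\chi=\chi$ is a regular bounce if $\theta$ vanishes somewhere. Otherwise it reaches $V=0$ in finite proper time. Bounce data exist for every $A^2>2$ and all values of the shear, $n$ and $\rho_r$. Contracting data with $P\ne0$ and $2k_\parallel+AP\ge0$ always bounce.}
\item[ii)] \emph{For a pair with charges $\pm q$, fix any $q$, any $A^2>2$, and any ratios $(k_\perp/V)^2/n$ and $\rho_r/n$. If $n$ is small enough, the data (\ref{data}), with $\chi$ the positive-energy eigenvector, give a regular bounce.}
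\item[iii)] \emph{Each of these bounces has a neighbourhood of regular bounces among all reflection-symmetric Bianchi I data for the same matter content. This includes non-diagonal metrics and non-aligned fields.}
\end{enumerate}

\section{Conclusion and discussion}\label{IV}

We have shown that, for one classical Dirac field, the cosmological principle removes torsion from ECDM theory altogether. The isotropic bounces of Ref.~\cite{CLR3} can therefore hold only in an averaged sense. The unaveraged theory nevertheless has an open family of complete, nonsingular universes. In them homogeneity is exact, and isotropy of both metric and torsion is recovered dynamically in the far past and the far future.

The mechanism differs from the usual spin-spin repulsion. In our solutions the term $\frac3{16}\bs^2$ in Eq.~(\ref{H}) is positive, in agreement with Refs.~\cite{Kerlick,MZK}. The negative energy is supplied by the vector field. Some violation of the null energy condition is unavoidable in a complete Bianchi I bounce \cite{ZZ}, and here it requires no coupling beyond the minimal one.

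Unlike the spin fluid bounces of Refs.~\cite{Kop,Brechet}, ours do not need the fermionic spin to dominate the shear. Nor must the large potential be present initially. In case i), take contracting data with $A=0$ and $k_\parallel\ge0$. If $P=0$, Eq.~(\ref{data}) can never hold and the solution collapses. Any nonzero $P$, however small, turns it into a regular bounce.

The results have definite limits. Result 2 concerns spatially flat, neutral, reflection-symmetric configurations of classical fields. For $q\ne0$ we proved it only at low density. The axisymmetric bounce needs $8\pi GA^2>2$, so the potential is Planckian even when the curvature is small. In that range the longitudinal kinetic term obtained by eliminating $G_{\mu\nu}$, namely $\frac12\tilde F_{03}^2/(1-A^2/2)$, is negative. We make no claim of stability against inhomogeneous perturbations, and this sign suggests that they may grow. Their behaviour, and the extension to curved spatial sections, remain open.

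\end{document}
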